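\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{AssumptionStar}{Assumption $(\star)$}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\Het}[1]{H_{\mathrm{\acute{e}t}}^{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}

\title{Good Reduction of K3 Surfaces without Flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

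\begin{document}

\begin{abstract}
Consider a K3 surface over a Henselian discretely valued field of
characteristic zero, with unramified second $\ell$-adic cohomology and with a
Kulikov model over some finite extension. Liedtke and Matsumoto proved that it
has a projective model whose special fiber is a K3 surface with rational double
points, and that it acquires good reduction over an unramified extension of
bounded degree. We give a short proof of their theorem, in all residue
characteristics and with an explicit bound. Clifford's inequality takes the
place of flops, and one gluing argument takes the place of tame and wild
quotients.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Henselian discrete valuation ring $\OO_K$ whose fraction field $K$ has
characteristic zero and whose residue field $k$ is perfect of characteristic
$p\geq0$. A smooth proper variety over $K$ has \emph{good reduction} if it is
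the generic fiber of a smooth proper algebraic space over $\OO_K$.

\subsection{Unramified cohomology}
If a variety has good reduction, then its $\ell$-adic cohomology is
\emph{unramified} for every prime $\ell\neq p$, meaning that the inertia group
of $K$ acts trivially on it. For Abelian varieties the converse is a theorem of
Serre and Tate \cite{ST}. This article is about the converse for K3 surfaces.

\subsection{K3 surfaces}
The criterion of Liedtke and Matsumoto has the following hypothesis
\cite[Section 3.1]{LM}, which always holds if $p=0$.

\begin{AssumptionStar}
Over some finite extension of $K$, the K3 surface has a \emph{Kulikov model}.
This is a regular algebraic space, flat and proper over the ring of integers,
with trivial relative canonical sheaf, whose geometric special fiber is a
reduced normal crossing divisor with smooth components.
\end{AssumptionStar}

We reprove their main result \cite[Theorem 1.3]{LM}, in the following explicit
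form.

\begin{Theorem}[Liedtke--Matsumoto]
\label{thm: main}
Suppose that a K3 surface $X$ over $K$ satisfies $(\star)$, and that
$\Het{2}(X_{\Kbar},\QQ_\ell)$ is unramified for one prime $\ell\neq p$.
\begin{enumerate}
\item $X$ is the generic fiber of a flat projective $\OO_K$-scheme whose
special fiber is a K3 surface with at worst RDP singularities.
\item $X$ acquires good reduction over an unramified Galois extension $L/K$ of
degree at most $N:=|\GL_{22}(\FF_3)|$.
\end{enumerate}
\end{Theorem}

The conclusion in (1) means that the geometric special fiber is a normal surface
with at worst rational double points, whose minimal resolution is a K3 surface.
In (2) one cannot always take $L=K$ \cite[Theorem 1.6]{LM}. Chiarellotto, Lazda
and Liedtke \cite{CLL} determined when one can.

\subsection{Earlier work}
The starting point of \cite{LM} is an earlier theorem of Matsumoto \cite{Mat}:
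$X$ has a smooth model over some finite, possibly ramified, extension. We start
there too, and recall its proof in Section \ref{subsec: potential}.

To get from this model to Theorem \ref{thm: main}, Liedtke and Matsumoto
construct flops in mixed characteristic, prove that they terminate, and contract
to a projective model. They extend the inertia action by computing intersection
numbers on a self-product of the model, and then study tame and wild quotients
separately. Their bound $N$ comes from the classification of rational double
points and from Artin's simultaneous resolution. The later articles
\cite{CLL,CLLp} build on this proof, and we know of no other in mixed
characteristic. Over $\mathbb{C}((t))$, see also \cite[Theorem 35]{HT}.

\subsection{The method}
We use none of these steps. Our proof consists of three short arguments.

First, the Picard lattice of the reduction, viewed inside the cohomology of $X$,
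does not depend on the smooth model, and one ample class of the reduction
determines the model. So the Galois group acts on this lattice, and the kernel
acts on the model. Minkowski's lemma bounds the index of the kernel. The
comparison of models is an arithmetic form of the specialization of graphs due
to Matsusaka--Mumford \cite{MM} and Burns--Rapoport \cite{BR}. Closures of graphs
are also used in \cite[Proposition 5.5]{LM} and \cite[Proposition 7.4]{LO}.

Second, a K3 surface has no vector fields, so the Galois action glues to a flat
descent datum, whatever the ramification. The absence of vector fields is
already used for wild quotients in \cite{LM}. The idea of using it to extend a
descent datum appears, for purely inseparable extensions, in
\cite[Section 3]{CLLp}.

Third, we obtain the projective model as the normalized closure of $X$ in a
suitable $\PP^g_{\OO_K}$. Its special fiber has degree $2g-2$, and Clifford's
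inequality shows that the reduction of $X$ already accounts for all of this
degree. The Hilbert polynomial then forces the singularities to be rational
double points. The degree bound is classical (see \cite[Section 1]{Beauville}),
but we have not seen it used in this way.

\subsection{Organization}
In Section \ref{sec: generalities}, we state the known results that we use.
In Section \ref{sec: comparison}, we compare smooth models and extend the Galois
action. Section \ref{sec: descent} treats descent, and Section
\ref{sec: projective} constructs the projective model. In Section
\ref{sec: main}, we deduce Theorem \ref{thm: main}.

\section*{Notations and Conventions}

We fix an algebraic closure $\Kbar$ of $K$, with valuation ring $\OO_{\Kbar}$
and residue field $\kbar$. For a finite extension $M$ of $K$ inside $\Kbar$, we
write
$$
\begin{array}{ll}
\OO_M,\ k_M & \text{for its valuation ring and residue field,}\\
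G_M,\ I_M & \text{for its absolute Galois group and inertia group.}
\end{array}
$$
Except in Section \ref{sec: descent}, $X$ is a K3 surface over $K$, and
$$
H\,:=\,\Het{2}(X_{\Kbar},\QQ_\ell(1))
$$
for a fixed prime $\ell\neq p$. The Tate twist does not change the action of
$I_K$.

\section{Generalities}
\label{sec: generalities}

In this section, we collect standard facts on K3 surfaces and their models, and
recall Matsumoto's theorem.

\subsection{K3 surfaces}
Let $S$ be a K3 surface over $\kbar$.
\begin{enumerate}
\item[(K1)] $\Pic(S)$ is free of rank at most $22$, and $c_1$ embeds it into
$\Het{2}(S,\QQ_\ell(1))$. Birational maps between K3 surfaces are isomorphisms.
See \cite{Huybrechts}.
\item[(K2)] $S$ has no non-zero global vector fields \cite{RS}.
\item[(K3)] An automorphism of $S$ that acts trivially on $\Het{2}(S,\QQ_\ell)$
is the identity. See \cite[Proposition 15.2.1]{Huybrechts} for $p=0$, and
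\cite[Corollary 2.5]{Ogus} and \cite[Theorem 1.4]{Keum} for $p>0$.
\item[(K4)] If $f:S\to Z$ is a birational morphism onto a normal projective
surface, then $Z$ has at worst RDP singularities and $R^1f_*\OO_S=0$. Indeed,
the contracted curves span a negative definite lattice, so they are
$(-2)$-curves by adjunction, and \cite[Chapter 3]{Badescu} applies.
\end{enumerate}

\subsection{Smooth models}
\label{subsec: models}
A \emph{smooth model} of $X_M$ is a smooth proper algebraic space $\X$ over
$\OO_M$, together with an identification of its generic fiber with $X_M$. Its
special fiber $\X_0$ is geometrically connected, and is a projective surface by
\cite[Chapter V.4]{Knutson}. Thus $\X_0$ is a principal prime divisor on $\X$.
It defines a discrete valuation $v_\X$ of the function field $M(X)$, with residue
field $k_M(\X_0)$. A suitable multiple of a non-zero $2$-form on $X_M$ has
neither a zero nor a pole along $\X_0$, so it generates $\omega_{\X/\OO_M}$.
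Since also $\chi(\OO_{\X_0})=2$, the geometric special fiber $S:=\X_{\kbar}$ is
a K3 surface.

Smooth and proper base change holds for algebraic spaces (see
\cite[Chapitre VII]{Artin} and \cite{LZ}), and gives isomorphisms
\begin{equation}
\label{eq: specialization}
\Het{2}(S,\QQ_\ell(1))\,\xleftarrow{\ \sim\ }\,
\Het{2}(\X_{\OO_{\Kbar}},\QQ_\ell(1))\,\xrightarrow{\ \sim\ }\,H.
\end{equation}
They respect the intersection pairing. Being restriction maps, they are
functorial for isomorphisms that cover an automorphism of $\OO_{\Kbar}$. We
denote by
$$
\Lambda(\X)\,\subset\,H
$$
the image of $\Pic(S)$, and call an element of $H$ \emph{ample for $\X$} if it
is the image of an ample class.

We also use that specialization respects cycle classes: if $\Gamma$ is a closed
subspace of codimension $c$ in a smooth proper algebraic space over $\OO_M$, and
$\Gamma$ is flat over $\OO_M$, then $[\Gamma_{\Kbar}]$ corresponds to
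$[\Gamma_{\kbar}]$. For schemes, both are restrictions of Deligne's relative
class in $H^{2c}_\Gamma(-,\ZZ/\ell^n(c))$, whose formation commutes with base
change \cite[Section 2.3]{Deligne}. The local cohomology sheaves along $\Gamma$
vanish in degrees below $2c$ \cite[2.2.8]{Deligne}, so $H^{2c}_\Gamma$ is an
\'etale sheaf. Hence, on an algebraic space, the classes given on \'etale charts
glue. (The same reduction to schemes is made in \cite[Lemma 5.6]{LM}.)

\subsection{Potential good reduction}
\label{subsec: potential}
Assumption $(\star)$ enters only through the next result.

\begin{Theorem}[Matsumoto]
\label{thm: potential}
If $X$ satisfies $(\star)$ and $H$ is unramified, then $X_M$ has a smooth model
for some finite extension $M/K$.
\end{Theorem}

This is proved in \cite[Section 3]{Mat}, where a lower bound on $p$ is assumed
only in order to construct a Kulikov model. See also \cite[Theorem 6.4]{CL}, and
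\cite{Morrison} for the classical case $p=0$. We recall the argument.

\begin{proof}
We may replace the base of the Kulikov model by the completion of its strict
Henselization. Suppose that the special fiber is not smooth. By the
classification of Kulikov \cite{Kulikov} and Nakkajima \cite{Nakkajima}, one of
the following holds.
\begin{enumerate}
\item[(II)] It is a chain of $r+1\geq2$ surfaces meeting along $r$ elliptic
curves. The two ends are rational and the other surfaces are elliptic ruled.
\item[(III)] Its dual complex is a $2$-sphere.
\end{enumerate}
The weight spectral sequence degenerates at $E_2$. Up to twists, the monodromy
operator induces an isomorphism $E_2^{-1,3}\to E_2^{1,1}$, and its square
induces an isomorphism $E_2^{-2,4}\to E_2^{2,0}$; see \cite{RZ}, and
\cite[Proposition 2.3]{Mat} for algebraic spaces. As $H$ is unramified,
$E_2^{1,1}=E_2^{2,0}=0$. But in case (II), $E_2^{1,1}$ is the cokernel of the
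restriction map from $H^1$ of the components to $H^1$ of the double curves, and
these spaces have dimensions $2r-2$ and $2r$. In case (III), $E_2^{2,0}$ is
$H^2$ of the sphere. Both cases are therefore impossible.
\end{proof}

\section{Comparison of smooth models}
\label{sec: comparison}

In this section, we compare two smooth models by specializing the diagonal, and
apply the result to the Galois conjugates of one model.

\subsection{Two models}

\begin{Proposition}
\label{prop: two models}
Let $\X$ and $\X'$ be smooth models of $X_M$. Then
\begin{enumerate}
\item $v_\X=v_{\X'}$,
\item $\Lambda(\X)=\Lambda(\X')$, and
\item if some $h\in H$ is ample for both $\X$ and $\X'$, then the identity of
$X_M$ extends to an isomorphism $\X\cong\X'$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\Gamma\subset\X\times_{\OO_M}\X'$ be the closure of the diagonal of $X_M$.
It is integral and flat over $\OO_M$, and both projections are proper and
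birational. Since $\X$ is normal, $\Gamma\to\X$ is an isomorphism over an open
subspace $U$ that contains $X_M$ and the generic point of $\X_0$. This gives a
morphism $f:U\to\X'$.

Let $\eta$ and $\eta'$ generate the relative canonical sheaves of $\X$ and
$\X'$. On $X_M$ we have $\eta'=c\eta$ with $c\in M^\times$. As $f^*\eta'$ is
regular on $U$, we have $c\in\OO_M$, and by symmetry $c$ is a unit. Hence $f$ is
\'etale, so it maps the generic point of $\X_0$ to that of $\X'_0$. This proves
(1). By symmetry, we can now shrink $U$ around $X_M$ and the generic point of
$\X_0$ so that $f$ identifies it with an open subspace $U'\subset\X'$ over which
$\Gamma\to\X'$ is an isomorphism.

Write $S$ and $S'$ for the geometric special fibers. The birational map between
them induced by $f$ is an isomorphism $\gamma:S\to S'$ by (K1). Its graph is a
component of $\Gamma_{\kbar}$ of multiplicity one. Every other component has
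dimension two and lies in
$(S\setminus U_{\kbar})\times(S'\setminus U'_{\kbar})$, so it is a product of
two curves. Thus, as cycles,
$$
[\Gamma_{\kbar}]\,=\,[\text{graph of }\gamma]+\sum_{i=1}^m\,[C_i\times C_i']
$$
for some $m\geq0$ and integral curves $C_i\subset S$ and $C_i'\subset S'$,
possibly repeated. The correspondence $[\Gamma_{\Kbar}]$ acts as the identity on
$H$. By specialization, every $x\in\Pic(S)$ therefore satisfies
\begin{equation}
\label{eq: graph}
x\,=\,\gamma_*x+\sum_{i=1}^m(x\cdot C_i)\,[C_i']\qquad\text{in }H,
\end{equation}
where the left side is mapped to $H$ using $\X$, and the right side using $\X'$.
So $\Lambda(\X)\subseteq\Lambda(\X')$, and (2) follows by symmetry.

For (3), take $x=h$ in \eqref{eq: graph}. Since $(\gamma_*h)^2=h^2$, we get
$$
0\,=\,(h+\gamma_*h)\cdot(h-\gamma_*h)
\,=\,\sum_{i=1}^m(h\cdot C_i)\,\bigl((h+\gamma_*h)\cdot C_i'\bigr).
$$
Each summand is positive, because $h$ is ample on $S$ and $h+\gamma_*h$ is ample
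on $S'$. So $m=0$, and both projections of $\Gamma$ are quasi-finite. By
Zariski's main theorem, they are isomorphisms.
\end{proof}

\subsection{The Galois action}

\begin{Proposition}
\label{prop: Galois}
Let $M/K$ be a finite Galois extension and $\X$ a smooth model of $X_M$.
\begin{enumerate}
\item The valuation $v_\X$ is invariant under $\Gal(M/K)$.
\item The lattice $\Lambda(\X)$ is stable under $G_K$, which acts on it with
open kernel.
\item Suppose that $H$ is unramified, and let $K\subseteq L\subseteq M$ be a
field such that $G_L$ acts trivially on $\Lambda(\X)$. Then the action of
$\Gal(M/L)$ on $X_M$ extends to $\X$, and its inertia subgroup acts trivially on
$\X_0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For $\sigma\in G_K$, let $\X^\sigma$ be the base change of $\X$ along
$\sigma:\OO_M\to\OO_M$. Since $X$ is defined over $K$, this is again a smooth
model of $X_M$. The projection $\X^\sigma\to\X$ is a $\sigma$-semilinear
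isomorphism extending the action of $\sigma$ on $X_M$, so it carries
$v_{\X^\sigma}$ to $v_\X$. By functoriality of \eqref{eq: specialization},
$\sigma$ maps $\Lambda(\X)$ onto $\Lambda(\X^\sigma)$, and maps classes ample for
$\X$ to classes ample for $\X^\sigma$. Now Proposition \ref{prop: two models}
gives (1) and the stability in (2). The kernel is open because generators of
$\Pic(\X_{\kbar})$ are defined over a finite extension of $k_M$.

For (3), choose $h$ ample for $\X$. If $\sigma\in G_L$, then $h=\sigma(h)$ is
also ample for $\X^\sigma$. By Proposition \ref{prop: two models}(3), the models
$\X$ and $\X^\sigma$ coincide, that is, $\sigma$ extends to $\X$. These
extensions are unique, so they form a group action. If moreover $\sigma\in I_L$,
then $\sigma$ acts on $\X_{\OO_{\Kbar}}$ and induces a $\kbar$-linear
automorphism of $\X_{\kbar}$. By \eqref{eq: specialization}, this automorphism
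acts trivially on $\Het{2}$, so it is the identity by (K3). Hence $\sigma$ acts
trivially on $\X_0$.
\end{proof}

\section{Descent of smooth models}
\label{sec: descent}

In this section, we descend a model along an arbitrary finite Galois extension.
The argument applies to any smooth proper variety.

\begin{Proposition}
\label{prop: descent}
Let $X$ be a smooth proper variety over $K$, let $M/K$ be a finite Galois
extension with group $G$, and let $\X$ be a smooth model of $X_M$. Assume that
\begin{enumerate}
\item the action of $G$ on $X_M$ extends to $\X$,
\item the inertia subgroup of $G$ acts trivially on $\X_0$, and
\item $\X_0$ has no non-zero global vector fields.
\end{enumerate}
Then $\X$ is the base change of a smooth model of $X$ over $\OO_K$.
\end{Proposition}

\begin{proof}
Let $\mm$ be the maximal ideal of $\OO_M$. We first note that an automorphism of
$\X\otimes\OO_M/\mm^n$ over $\OO_M/\mm^n$ is the identity if it is so modulo
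$\mm$. Indeed, if it is the identity modulo $\mm^i$, then modulo $\mm^{i+1}$ it
differs from the identity by a vector field on $\X_0$, which is zero by (3).

Put $T:=\Spec(\OO_M\otimes_{\OO_K}\OO_M)$, and let $\X_1$ and $\X_2$ be the two
pull-backs of $\X$ to $T$. For $\sigma\in G$, the surjection
$a\otimes b\mapsto a\,\sigma(b)$ defines a closed subscheme
$T_\sigma\cong\Spec\OO_M$ of $T$. By flatness, $\OO_M\otimes_{\OO_K}\OO_M$ embeds
into $M\otimes_KM=\prod_{\sigma}M$, so $T$ is the scheme-theoretic union of the
$T_\sigma$. The action of $\sigma$ on $\X$ amounts to an isomorphism
$$
\varphi_\sigma\,:\,\X_1|_{T_\sigma}\,\xrightarrow{\ \sim\ }\,\X_2|_{T_\sigma}.
$$
Two distinct branches $T_\sigma$ and $T_\tau$ can meet only in their closed
points, and they do so exactly when $\sigma^{-1}\tau$ lies in the inertia
subgroup. In that case, $\varphi_\sigma$ and $\varphi_\tau$ agree over this
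point by (2).

We glue the $\varphi_\sigma$ one at a time. Suppose that some of them have been
glued to an isomorphism $\varphi'$ over the union $T'$ of their branches, and
let $T_\sigma$ be another branch. The scheme $T'\cap T_\sigma$ is either empty or
equal to $\Spec\OO_M/\mm^n\subset T_\sigma$ for some $n$. In the latter case,
$\varphi'$ and $\varphi_\sigma$ agree over its closed point, and hence over all
of it by the first paragraph. By flatness, $\X_i|_{T'\cup T_\sigma}$ is the
scheme-theoretic union of $\X_i|_{T'}$ and $\X_i|_{T_\sigma}$, which intersect in
$\X_i|_{T'\cap T_\sigma}$. A union of two closed subspaces is their pushout along
their intersection (a special case of \cite{TT}). So $\varphi'$ and
$\varphi_\sigma$ glue to an isomorphism over $T'\cup T_\sigma$.

We end up with an isomorphism $\varphi:\X_1\to\X_2$ over $T$ that extends the
canonical descent datum of $X_M$. It satisfies the cocycle condition, since it
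does so on the generic fiber and $\X$ is flat and separated. Descent data for
algebraic spaces along the finite flat cover $\Spec\OO_M\to\Spec\OO_K$ are
effective \cite[Tag 0ADV]{Stacks}. The descended space has generic fiber $X$, and
it is smooth and proper because $\X$ is.
\end{proof}

\section{Projective models}
\label{sec: projective}

In this section, we pass from a smooth model to a projective one. We need two
lemmas on surfaces over $\kbar$.

\subsection{Surfaces birational to a K3 surface}
Let $S$ be a K3 surface over $\kbar$. If $\tS\to S$ is a sequence of blow-ups of
points, then $\chi(\OO_{\tS})=2$, and $\tS$ has an effective canonical divisor
$E$ whose support is the exceptional locus of $\tS\to S$. The first lemma is
Clifford's inequality for a hyperplane section. We include its proof, since the
section may be singular.

\begin{Lemma}
\label{lem: Clifford}
Let $Z\subset\PP^g$ be an integral surface that is birational to $S$ and lies in
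no hyperplane. Then $\deg Z\geq2g-2$.
\end{Lemma}

\begin{proof}
Choose $\tS$ as above with a birational morphism $\tS\to Z$. Let $C\subset\tS$
be the pull-back of a general hyperplane, so that $C^2=\deg Z$. By Bertini's
theorem \cite[Th\'eor\`eme 6.3]{Jouanolou}, $C$ is irreducible and generically
reduced. Hence it is an integral curve, and it is not contained in $E$. Put
$$
a:=h^0(\OO_C(C)),\qquad b:=h^0(\OO_C(E)).
$$
Then $b\geq1$. Also $a\geq g$, since the $g+1$ coordinates are independent on
$\tS$, and the only sections of $\OO_{\tS}(C)$ that vanish on $C$ are the scalar
multiples of its equation.

We have $\omega_C=\OO_C(C+E)$. As $C$ is integral, the multiplication map
$$
H^0(\OO_C(C))\otimes H^0(\OO_C(E))\,\to\,H^0(\omega_C)
$$
kills no non-zero pure tensor. So its projectivized kernel misses the Segre
variety, which has dimension $a+b-2$, and its rank is at least $a+b-1$. This
gives $a+b-1\leq p_a(C)$. Riemann--Roch and duality on $C$ give
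$a-b=C^2+1-p_a(C)$. Adding the two, we obtain $C^2\geq2a-2\geq2g-2$.
\end{proof}

\begin{Lemma}
\label{lem: Hilbert}
Let $Z$ be an integral projective surface that is birational to $S$. Suppose
that it has an ample invertible sheaf $\OO_Z(1)$ with Hilbert polynomial
$\chi(\OO_Z(n))=dn^2+2$ for some $d$. Then $Z$ is normal with at worst RDP
singularities, and $S$ is its minimal resolution.
\end{Lemma}

\begin{proof}
Resolve $S\dashrightarrow Z$ to a morphism $f:\tS\to Z$, using as few blow-ups as
possible. The class $A$ of $f^*\OO_Z(1)$ is nef, and $A^2=2d$. Put
$Q:=f_*\OO_{\tS}/\OO_Z$, and let $r$ be the length of $R^1f_*\OO_{\tS}$, which
is finite. We compute $\chi(\tS,nA)$ by Riemann--Roch and by the Leray spectral
sequence:
$$
dn^2-\tfrac{n}{2}(A\cdot E)+2\,=\,(dn^2+2)+\chi(Q(n))-r.
$$
In other words,
\begin{equation}
\label{eq: Hilbert}
\chi(Q(n))+\tfrac{n}{2}(A\cdot E)\,=\,r\qquad\text{for all }n.
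\end{equation}
Since $\chi(Q(n))\geq0$ for $n\gg0$ and $A$ is nef, this forces $A\cdot E=0$. So
$f$ contracts every exceptional curve of $\tS\to S$. If $\tS\neq S$, then the
last blow-up would be superfluous. Hence $\tS=S$.

By (K4), the normalization of $Z$ has at worst RDP singularities and $r=0$. Now
\eqref{eq: Hilbert} says that $\chi(Q(n))=0$ for all $n$. Thus $Q=0$, and $Z$ is
normal. The resolution $f$ is minimal because $S$ contains no $(-1)$-curves.
\end{proof}

\subsection{Construction of the model}

\begin{Proposition}
\label{prop: projective}
Let $L/K$ be a finite unramified Galois extension such that $X_L$ has a smooth
model $\X$. Then $X$ is the generic fiber of a flat projective $\OO_K$-scheme
$\Y$ whose special fiber is a K3 surface with at worst RDP singularities.
\end{Proposition}

\begin{proof}
Write $v:=v_\X$ and $S:=\X_{\kbar}$. We first choose coordinates. Let $D$ be a
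very ample effective divisor on $X$, and let $\mathcal{D}$ be the closure of
$D_L$ in $\X$. The $\OO_L$-module
$$
W\,:=\,\{f\in H^0(X_L,\OO(D_L))\,:\,v(f)\geq0\}\,=\,H^0(\X,\OO(\mathcal{D}))
$$
is finitely generated, and it spans $H^0(X_L,\OO(D_L))$. It is stable under
$\Gal(L/K)$ by Proposition \ref{prop: Galois}(1). Since $L/K$ is unramified,
Galois descent provides a basis $f_0,\dots,f_g$ of $W$ that is also a $K$-basis
of $H^0(X,\OO(D))$. By Riemann--Roch and the vanishing of the higher cohomology
of $\OO(D)$, we have $D^2=2g-2$.

An element of $W$ with positive valuation is divisible in $W$ by a uniformizer.
So the residues $\bar f_0,\dots,\bar f_g\in k_L(\X_0)$ are linearly independent
over $k_L$. Therefore the image of
$$
\phi\,:=\,(\bar f_0:\dots:\bar f_g)\,:\,S\,\dashrightarrow\,\PP^g_{\kbar}
$$
lies in no hyperplane. After replacing $D$ by a multiple, we may assume that
$\phi$ is birational onto its image. To see this, choose finitely many elements
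of $L(X)$ of valuation zero whose residues generate $k_L(\X_0)$. For $n\gg0$,
each of them is a quotient $s/t$ with $s,t\in H^0(X_L,\OO(nD_L))$, and we can
scale $s$ and $t$ so that $v(s)=v(t)=0$. Then $nD$ has the required property.

Embed $X$ into $\PP^g_K$ by $(f_0:\dots:f_g)$, and let $\Y$ be the normalization
of its closure in $\PP^g_{\OO_K}$. The ring $\OO_K$ is excellent, as $K$ has
characteristic zero. So $\Y$ is finite over $\PP^g_{\OO_K}$, and it is a flat
projective $\OO_K$-scheme with generic fiber $X$. Let $Z:=\Y_{\kbar}$, polarized
by the finite morphism $\nu:Z\to\PP^g_{\kbar}$. It has pure dimension two, and
flatness gives
$$
\chi(\OO_Z(n))\,=\,\chi(\OO_X(nD))\,=\,(g-1)n^2+2.
$$
In particular, $\deg Z=2g-2$. Since $\Y$ is normal, $\Y_0$ satisfies Serre's
condition $(S_1)$, and so does $Z$. That is, $Z$ has no embedded points.

Since $\Y$ is proper, $\Spec L(X)\to\Y$ extends to the valuation ring of $v$.
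Passing to the residue field, we get a rational map $\psi:S\dashrightarrow Z$
with $\nu\circ\psi=\phi$. Let $Z'\subseteq Z$ be the reduced closure of its
image. As $\phi$ is birational onto its image, so are $\psi$ and $\nu|_{Z'}$.
Thus $Z'$ is a component of $Z$, and Lemma \ref{lem: Clifford} gives
$$
\deg Z'\,=\,\deg\nu(Z')\,\geq\,2g-2\,=\,\deg Z.
$$
Hence $Z'$ is the only component of $Z$, and it has multiplicity one. Having no
embedded points, $Z$ is equal to $Z'$. So $Z$ is integral and birational to $S$,
and Lemma \ref{lem: Hilbert} completes the proof.
\end{proof}

\section{The criterion}
\label{sec: main}

We can now put the three arguments together.

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Theorem \ref{thm: potential}, $X_M$ has a smooth model $\X$ for some finite
extension $M/K$, which we may take to be Galois. By Proposition
\ref{prop: Galois}(2), the kernel of the action of $G_K$ on $\Lambda(\X)$ is
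$G_L$ for a finite Galois extension $L/K$. This extension is unramified, because
$I_K$ acts trivially on $H\supset\Lambda(\X)$. By (K1), $\Gal(L/K)$ is isomorphic
to a finite subgroup of $\GL_{22}(\ZZ)$. By Minkowski's lemma, such a subgroup
injects into $\GL_{22}(\FF_3)$. So $[L:K]\leq N$.

Replace $M$ by the compositum $ML$ and $\X$ by its base change, which does not
alter $\Lambda(\X)$. By Proposition \ref{prop: Galois}(3), the group $\Gal(M/L)$
acts on $\X$, and its inertia subgroup acts trivially on $\X_0$. By (K2), we can
apply Proposition \ref{prop: descent} to $M/L$, and obtain a smooth model of
$X_L$ over $\OO_L$. This proves (2). Proposition \ref{prop: projective}, applied
to this model, proves (1).
\end{proof}

\end{document}
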